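\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Relaxation limit for the Euler-Navier-Stokes equations]
{A short proof of the relaxation limit for the Euler-Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler-Navier-Stokes (E-NS) system couples an isothermal gas of light
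particles to a viscous incompressible fluid. Fei, Shou and Tang proved that, in
$\R^d$ ($d\ge2$), small ill-prepared data of critical regularity give global
solutions which are bounded uniformly in the relaxation parameter $\eps$ and stay
within $\mathcal O(\eps)$ of a solution of the
Kramers-Smoluchowski-Navier-Stokes (KS-NS) system. We give a simpler proof. On
each dyadic block we subtract an explicit fraction of the Darcy velocity from the
particle velocity. The plain $L^2$ energy method for the new unknown then yields
both the uniform bounds and the $\mathcal O(\eps)$ defect in Darcy's law, by the
same computation at every frequency. The convergence rate follows afterwards from
one estimate for the heat equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the models}
Sprays and aerosols are often modeled as two fluids that exchange momentum by
friction. For light particles in $\R^d$, $d\ge2$, one such model is the
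Euler-Navier-Stokes (E-NS) system
\begin{equation}\label{ENS}
\left\{
\begin{aligned}
&\partial_t\rho^\eps+\frac1\eps\dv(\rho^\eps w^\eps)=0,\\
&\partial_t(\rho^\eps w^\eps)+\frac1\eps\dv(\rho^\eps w^\eps\otimes w^\eps)
 +\frac1\eps\nabla\rho^\eps=-\frac1{\eps^2}\rho^\eps(w^\eps-\eps u^\eps),\\
&\partial_tu^\eps+u^\eps\cdot\nabla u^\eps+\nabla P^\eps
 =\mu\Delta u^\eps+\frac1\eps\rho^\eps(w^\eps-\eps u^\eps),\qquad \dv u^\eps=0.
\end{aligned}
\right.
\end{equation}
The particles have density $\rho^\eps$ and velocity $w^\eps$, the carrier fluid
has velocity $u^\eps$ and viscosity $\mu>0$, and $\eps\in(0,1]$ is the relaxation
parameter. The data $(\rho_0^\eps,w_0^\eps,u_0^\eps)$ are close to $(1,0,0)$, and
$\dv u_0^\eps=0$.

If $(\rho^\eps,\eps^{-1}w^\eps,u^\eps)\to(\rho^*,W^*,u^*)$ as $\eps\to0$, the
second equation formally turns into the Darcy-type law
\begin{equation}\label{darcy}
W^*=u^*-\nabla\log\rho^*,
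\end{equation}
and the others into the Kramers-Smoluchowski-Navier-Stokes (KS-NS) system
\begin{equation}\label{KSNS}
\left\{
\begin{aligned}
&\partial_t\rho^*+u^*\cdot\nabla\rho^*=\Delta\rho^*,\\
&\partial_tu^*+u^*\cdot\nabla u^*+\nabla P^*=\mu\Delta u^*,\qquad\dv u^*=0.
\end{aligned}
\right.
\end{equation}
Its data are denoted by $(\rho_0^*,u_0^*)$, with $\dv u_0^*=0$.

\subsection{State of the art}
Two lines of work lead to this problem.

\medskip\noindent\textbf{Euler equations with damping.}
Without the carrier fluid, \eqref{ENS} is the damped isothermal Euler system. Its
convergence to the heat equation was proved by Junca and Rascle \cite{JR} in one
dimension and by Coulombel and Goudon \cite{CG} in several. The dissipation of the
density is usually detected by adding a cross term to the energy, following
Shizuta and Kawashima \cite{SK} and Beauchard and Zuazua \cite{BZ}. Crin-Barat and
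Danchin \cite{CD1,CD2} combined such a functional with a \emph{damped mode} at low
frequencies, a relative of Haspot's effective velocity \cite{Ha}. They obtained
uniform bounds in critical spaces and deduced convergence at rate $\eps$; see
also the survey \cite{Da}. For rates in Sobolev spaces, see Crin-Barat, Peng and
Shou \cite{CPS}.

\medskip\noindent\textbf{Euler-Navier-Stokes equations.}
Carrillo, Choi and Karper \cite{CCK} derived the E-NS system from a kinetic-fluid
model with local alignment. The KS-NS system is the light-particle limit of the
Vlasov-Fokker-Planck-Navier-Stokes equations, as shown by Goudon, Jabin and
Vasseur \cite{GJV}; more recent results on that limit are in \cite{CJ,FQW,LW}.
The passage from \eqref{ENS} to \eqref{KSNS} was justified by Fei, Shou and Tang
\cite[Theorem 1.1]{FST}. We know of no other proof of their theorem.

\subsection{Contributions, difficulties and main ideas}
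Our purpose is to give a simpler proof of that theorem.

The difficulty is the following. The defect in Darcy's law is damped at rate
$\eps^{-2}$, but its equation contains two derivatives of the velocity. The damping
therefore wins only at frequencies below a small multiple of $\eps^{-1}$. For this
reason the proof in \cite{FST} has a low-frequency part, where the threshold is
tuned to absorb a linear term, and a high-frequency part, based on a
density-dependent symmetrizer and a Lyapunov functional. In each regime, further
nonlinear estimates are needed to pass between the velocity and the damped modes.
All these bounds are closed together with the distance to the limit solution.

We subtract from the velocity only a fraction of the Darcy velocity, chosen so that
the damping wins at every frequency. One unknown and one computation
(Lemma \ref{lem:main}) then replace both parts. There is no threshold to tune and
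no symmetrizer, and the return to the original unknowns is linear. The limit
solution plays no role in the bootstrap.

Several ingredients are borrowed. The two damped modes in \eqref{ZR}, the equation
for the solenoidal one, the cancellation of a gradient in the drag force, and the
error equations come from \cite{FST}. Proving uniform bounds first and reading the
rate from the Darcy defect is the scheme of \cite{CD2}. The variable $\log\rho$ is
the classical enthalpy, as in \cite{CD1}. Our energy, once expanded, contains the
frequency-weighted cross term of \cite{SK,BZ}. What we add is the unknown
\eqref{y}, which produces this cross term, serves as the damped mode, and removes
the singular forcing by the carrier fluid, all at once.

\subsection{Main results}
Throughout, $s=d/2$, $B^\sigma=\dot B^\sigma_{2,1}(\R^d)$, and $|f|_\sigma$ is the
norm of $B^\sigma$. For $0<T\le\infty$, let $\X_T$ be the parabolic space with norm
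\[
\|f\|_{\X_T}=\|f\|_{L^\infty_TB^{s-1}}+\|f\|_{L^1_TB^{s+1}}
+\|\partial_tf\|_{L^1_TB^{s-1}}.
\]
We begin with the limit system. The following standard fact is proved in
Appendix \ref{appA}.

\begin{prop}\label{prop:limit}
If $E_0:=|\rho_0^*-1|_{s-1}+|\rho_0^*-1|_s+|u_0^*|_{s-1}$ is small enough, then
\eqref{KSNS} has a unique solution with $(\rho^*-1,u^*)\in\X_\infty$, and
\begin{equation}\label{limitbound}
\|(\rho^*-1,\nabla\rho^*,u^*)\|_{\X_\infty}\le CE_0.
\end{equation}
\end{prop}

To state the theorem in the form of \cite{FST}, fix any integer $m_0$ and put
$J_\eps=-[\log_2\eps]-m_0$. The superscripts $\ell$ and $h$ restrict a Besov norm
to the blocks $j\le J_\eps$ and $j\ge J_\eps-1$, respectively. With $\cP$ the Leray
projector, set
\begin{equation}\label{ZR}
\mathcal Z^\eps=(\Id-\cP)w^\eps+\eps\nabla\log\rho^\eps,\qquad
\mathcal R^\eps=\cP w^\eps-\eps u^\eps.
\end{equation}
The energy, the dissipation and the initial error are
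\begin{align*}
E^\eps(T)&=\|\rho^\eps-1\|_{L^\infty_T(B^{s-1}\cap B^s)}
 +\|u^\eps\|_{L^\infty_TB^{s-1}}+\|\cP w^\eps\|^\ell_{L^\infty_TB^{s-1}}\\
&\quad+\|w^\eps\|^\ell_{L^\infty_TB^s}+\eps\|w^\eps\|^h_{L^\infty_TB^{s+1}},\\
D^\eps(T)&=\|(\rho^\eps-1,u^\eps)\|_{L^1_TB^{s+1}}
 +\|\rho^\eps-1\|^\ell_{L^1_TB^{s+2}}
 +\eps^{-1}\|w^\eps\|_{L^2_TB^s}+\eps^{-1}\|w^\eps\|_{L^1_TB^{s+1}}\\
&\quad+\eps^{-2}\|\mathcal Z^\eps\|_{L^1_TB^s}
 +\eps^{-2}\|\mathcal R^\eps\|_{L^1_T(B^{s-1}\cap B^s)},\\
\delta E_0&=\eps^{-1}|\rho_0^\eps-\rho_0^*|^\ell_{s-1}
 +\eps^{-1}|u_0^\eps-u_0^*|_{s-1}+|\cP w_0^\eps|^\ell_{s-1}+|w_0^\eps|^\ell_s
 +\eps|(\rho_0^\eps-1,w_0^\eps)|^h_{s+1}.
\end{align*}

\begin{theorem}[Fei, Shou and Tang]\label{thm}
There are positive constants $\alpha_0,\delta_0,\eps^*,C$, depending only on
$d,\mu,m_0$, with the following property. If $E_0\le\alpha_0$,
$\delta E_0\le\delta_0$ and $0<\eps\le\eps^*$, then \eqref{ENS} has a global
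solution such that, for every $T>0$,
\begin{gather}
E^\eps(T)+D^\eps(T)\le C(E_0+\delta E_0),\label{uniform}\\
\|(\rho^\eps-\rho^*,u^\eps-u^*)\|_{\X_T}
+\|\eps^{-1}w^\eps-W^*\|_{L^1_T(B^s+B^{s+1})}\le C\eps(E_0+\delta E_0).\label{rate}
\end{gather}
It is unique among the solutions for which, on every bounded time interval,
$E^\eps+D^\eps$ is finite and the density is bounded away from zero.
\end{theorem}

\begin{remark}\label{rem:misprint}
The statement printed in \cite{FST} measures $\partial_t(u^\eps-u^*)$ in
$L^1_TB^{s+1}$. This is a misprint for $L^1_TB^{s-1}$, which is the norm used in
the proof there (see \cite[(3.1)]{FST}) and in \eqref{rate}. Appendix \ref{appB}
shows that the bound is false with the printed index.
\end{remark}

\begin{remark}
As in \cite{FST}, the data may be ill-prepared: the initial defect in
\eqref{darcy} can have size $\eps^{-1}$. The decay rates of
\cite[Theorem 1.2]{FST}, which need further hypotheses, are a separate result and
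are not treated here.
\end{remark}

\subsection{Strategies}
\subsubsection{Reformulation}
We drop the superscript $\eps$ and set
\[
n=\log\rho,\qquad v=\eps^{-1}w,\qquad z=v-(u-\nabla n).
\]
Thus $z$ is the defect in Darcy's law, $\mathcal Z=\eps(\Id-\cP)z$ and
$\mathcal R=\eps\cP z$. The drag force is $\rho(v-u)=\rho z-\nabla\rho$, and $\cP$
annihilates the gradient. Hence, for positive densities, \eqref{ENS} is equivalent to
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_tn+v\cdot\nabla n+\dv v=0,\\
&\eps^2(\partial_tv+v\cdot\nabla v)+z=0,\\
&\partial_tu-\mu\Delta u=\cP(e^nz-u\cdot\nabla u).
\end{aligned}
\right.
\end{equation}

\subsubsection{Key ingredients}
At frequency $\lambda$, the linearized damped Euler system dissipates the density
at a rate comparable to $\min(\lambda^2,\eps^{-2})$. Its effective diffusivity is
therefore about $(1+\eps\lambda)^{-2}$. This suggests weakening Darcy's law by the
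same factor, and using on the $j$th dyadic block the unknown
\begin{equation}\label{y}
y=v_j-k(u_j-\nabla n_j),\qquad k=(1+4\eps2^j)^{-2}.
\end{equation}
The second-order term in the equation for $y$ is $\eps^2k\nabla\dv y$. For every
$j$, it is at most half as large as the damping term $y$. The energy method then
gives $\|z\|_{L^1_TB^s}=\mathcal O(\eps)$, and as a result $(\rho,u)$ solves
\eqref{KSNS} up to a force of size $\eps$.

\subsection{Outline of the paper}
Section \ref{S2} lists the textbook estimates that we use, and Section \ref{S3}
proves Theorem \ref{thm}. The appendices justify Proposition \ref{prop:limit} and
Remark \ref{rem:misprint}. Unless stated otherwise, the constants in $\lesssim$
depend only on $d,\mu,m_0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$
for the norm and inner product of $L^2(\R^d)$.

\section{Preliminaries}\label{S2}

\subsection{Functional spaces}
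Let $f_j=\dot\Delta_jf$, $j\in\mathbb Z$, be the homogeneous Littlewood-Paley
blocks of $f$. Their spectra lie in
$\mathcal C_j=\{\frac342^j\le|\xi|\le\frac832^j\}$. The space $B^\sigma$ consists
of the $f\in\mathcal S'_h$ (so that $f=\sum_jf_j$) with
$|f|_\sigma=\sum_j2^{j\sigma}\|f_j\|<\infty$. We have
$|\nabla f|_\sigma\sim|f|_{\sigma+1}$, $|\cP f|_\sigma\le|f|_\sigma$,
$B^s\hookrightarrow L^\infty$ and $B^{s-1}\hookrightarrow L^d$. From
$|f|_s^2\le|f|_{s-1}|f|_{s+1}$ and $f_j(t)=f_j(0)+\int_0^t\partial_tf_j$ we get
\begin{equation}\label{interp}
\|f\|_{L^2_TB^s}+\sum_j2^{j(s-1)}\sup_{[0,T]}\|f_j\|\lesssim\|f\|_{\X_T}.
\end{equation}

The next estimates are in \cite{BCD}: see Theorems 2.47 and 2.52 for products,
Lemma 2.100 and the remarks after it for commutators, Theorem 2.61 for
composition, and Section 3.4 for the heat equation.

\begin{lemma}
Let $\Phi$ be smooth with $\Phi(0)=0$, and let $\nu>0$. Then
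\begin{align}
|fg|_\sigma&\lesssim|f|_s|g|_\sigma,&&\sigma=s-1,\ s,\label{prod}\\
\sum_j2^{j\sigma}\|[v\cdot\nabla,\dot\Delta_j]f\|&\lesssim|v|_{s+1}|f|_\sigma,
 &&\sigma=s-1,\ s,\ s+1,\label{comm}\\
|\Phi(f)|_\sigma&\le C(\Phi,|f|_s)\,|f|_\sigma,&&\sigma=s-1,\ s,\ s+1,\label{comp}
\end{align}
where $C(\Phi,\cdot)$ is nondecreasing. The solution of
$\partial_tf-\nu\Delta f=g$ satisfies, uniformly in $T$,
\begin{equation}\label{heat}
\|f\|_{\X_T}\le C_\nu\big(|f(0)|_{s-1}+\|g\|_{L^1_TB^{s-1}}\big).
\end{equation}
\end{lemma}

The case $\sigma=s-1$ of \eqref{comp}, which includes $\sigma=0$, follows from the
case $\sigma=s$ and \eqref{prod} on writing $\Phi(f)=(\Phi'(0)+\Psi(f))f$ with
$\Psi(0)=0$. Finally, for nonnegative functions $L,F$ and a constant $\kappa\ge0$,
\begin{equation}\label{ode}
\tfrac12(L^2)'+\kappa L^2\le FL\quad\Longrightarrow\quad
L(t)+\kappa\int_0^tL\le L(0)+\int_0^tF.
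\end{equation}
To see this, divide by $(L^2+\delta)^{1/2}$, integrate, and let $\delta\to0$.

\section{Proof of Theorem \ref{thm}}\label{S3}

We work directly on the Friedrichs approximation of \eqref{sys}, so that no local
existence theorem is needed. Let $\Pi$ be the Fourier projector onto
$\{N^{-1}\le|\xi|\le N\}$, and consider
\begin{equation}\label{sysN}
\left\{
\begin{aligned}
&\partial_tn+\Pi(v\cdot\nabla n)+\dv v=0,\\
&\eps^2\big(\partial_tv+\Pi(v\cdot\nabla v)\big)+z=0,\qquad z=v-u+\nabla n,\\
&\partial_tu-\mu\Delta u=\Pi\cP(e^nz-u\cdot\nabla u),
\end{aligned}
\right.
\end{equation}
with data $\Pi(n_0,v_0,u_0)$, where $n_0=\log\rho_0$ and $v_0=\eps^{-1}w_0$. This
is a locally Lipschitz ordinary differential equation in $\Pi L^2$, where all the
norms $|\cdot|_\sigma$ are equivalent to $\|\cdot\|$. Its maximal solution
satisfies $\dv u=0$. For $T$ less than the lifespan, define $X(T)=H+K$, where
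\begin{align*}
H&=\sum_j2^{js}(1+\eps2^j)\sup_{[0,T]}\|(n_j,\eps v_j)\|
 +\|v\|_{L^2_TB^s}+\|v\|_{L^1_TB^{s+1}}+\eps^{-1}\|z\|_{L^1_TB^s},\\
K&=\|(n,u)\|_{\X_T}+\eps\|\cP z\|_{L^\infty_TB^{s-1}}
 +\eps^{-1}\|\cP z\|_{L^1_TB^{s-1}}.
\end{align*}
The size of the data is
\[
X_0=|(n_0,\cP w_0,u_0)|_{s-1}+|(n_0,w_0)|_s+\eps|(n_0,w_0)|_{s+1}.
\]

\begin{prop}\label{prop:apriori}
There are $c_0,\eps^*>0$, independent of $N$, such that for $X_0\le c_0$ and
$\eps\le\eps^*$ the solution of \eqref{sysN} is global and $X(T)\lesssim X_0$ for
all $T$.
\end{prop}

Steps 1 and 2 prove this proposition, and Steps 3 and 4 deduce the theorem.

\subsection{Step 1: Uniform estimates of
\texorpdfstring{$(n,v,z)$}{(n,v,z)} at all frequencies}

\begin{lemma}\label{lem:main}
We have $H\lesssim X_0+K+X^2$.
\end{lemma}

\begin{proof}
Fix $j\in\mathbb Z$. Omitting the index $j$ on the new quantities, put
\[
\lambda=2^j,\quad\omega=1+4\eps\lambda,\quad k=\omega^{-2},\quad
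y=v_j-k(u_j-\nabla n_j),\quad M=\Id+\eps^2k\nabla\dv.
\]
Let $\Pi_j$ be the product of $\Pi$ and the Fourier projector onto $\mathcal C_j$.
Since $\eps\lambda/\omega\le\frac14$, we have
$\eps^2k|\xi|^2\le\frac{16}9\eps\lambda/\omega\le\frac49$ on $\mathcal C_j$. Also
$1-k\le2(1-\omega^{-1})=8\eps\lambda/\omega$. Therefore, as symmetric operators on
the range of $\Pi_j$,
\begin{equation}\label{M}
\tfrac12\le M\le1,\qquad 0\le1-k\le\Id-kM\le10\,\eps\lambda/\omega.
\end{equation}

\textbf{Part I. The equations.}
Let $D_t=\partial_t+\Pi_j(v\cdot\nabla)$. Applying $\dot\Delta_j$ to \eqref{sysN}
gives
\begin{equation}\label{block}
D_tn_j+\dv v_j=f,\qquad\eps^2D_tv_j+z_j=\eps g,\qquad
(f,g):=\Pi_j[v\cdot\nabla,\dot\Delta_j](n,\eps v).
\end{equation}
We substitute
\begin{equation}\label{back}
v_j=y+k(u_j-\nabla n_j),\qquad z_j=y-(1-k)(u_j-\nabla n_j).
\end{equation}
As $\dv u_j=0$, the first equation becomes
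\begin{equation}\label{eqn}
D_tn_j-k\Delta n_j+\dv y=f.
\end{equation}
Its gradient reads $D_t\nabla n_j=k\nabla\Delta n_j-\nabla\dv y+\nabla f-r$, where
$r=\Pi_j\sum_i(\nabla v^i)\partial_in_j$. With this, the second equation in
\eqref{block} becomes
\begin{equation}\label{eqy}
\eps^2D_ty+My+(\Id-kM)\nabla n_j=\eps G,\qquad
G:=g+\frac{1-k}{\eps}u_j+\eps k(\nabla f-r-D_tu_j).
\end{equation}

\textbf{Part II. The energy estimate.}
Set
\[
L=\big(\|n_j\|^2+\eps^2\|y\|^2\big)^{1/2},\qquad
F=\|f\|+\|G\|+\|\nabla v\|_{L^\infty}L,\qquad A=L(0)+\int_0^TF.
\]
For $\phi$ in the range of $\Pi_j$ we have
$\langle D_t\phi,\phi\rangle=\frac12\frac d{dt}\|\phi\|^2
-\frac12\int|\phi|^2\dv v$. Test \eqref{eqn} with $n_j$ and \eqref{eqy} with $y$,
and add. The terms $\langle\dv y,n_j\rangle$ and $\langle\nabla n_j,y\rangle$
cancel, leaving
\[
\tfrac12(L^2)'+k\|\nabla n_j\|^2+\langle My,y\rangle
-k\langle M\nabla n_j,y\rangle\le CFL.
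\]
Since $0\le M\le1$ and $k\le1$, we have
$k\langle M\nabla n_j,y\rangle\le\frac12\langle My,y\rangle
+\frac k2\|\nabla n_j\|^2$. Hence
\begin{equation}\label{energy}
\tfrac12(L^2)'+\tfrac k2\|\nabla n_j\|^2+\tfrac14\|y\|^2\le CFL.
\end{equation}
The dissipation here is at least $\frac14k\lambda^2L^2$, because
$16k\eps^2\lambda^2\le1$. We apply \eqref{ode}, and then integrate \eqref{energy}
itself, to obtain
\begin{equation}\label{b1}
\sup_{[0,T]}L+\frac{\lambda^2}{\omega^2}\int_0^TL
+\Big(\int_0^T\big(k\|\nabla n_j\|^2+\|y\|^2\big)\Big)^{1/2}\lesssim A.
\end{equation}
Next, test \eqref{eqy} alone with $y$. By \eqref{M},
\[
\frac12\frac d{dt}\|\eps y\|^2+\frac1{2\eps^2}\|\eps y\|^2
\le C\Big(F+\frac{\lambda^2}\omega L\Big)\|\eps y\|.
\]
Thus \eqref{ode} and \eqref{b1} give
\begin{equation}\label{b2}
\int_0^T\Big(\frac1\eps\|y\|+\frac{\lambda^2}{\omega}L\Big)\lesssim\omega A.
\end{equation}

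\textbf{Part III. Summation.}
Note that $\eps k\le(\lambda\omega)^{-1}$ and
$\lambda=(\lambda+4\eps\lambda^2)/\omega\le\eps^{-1}+4\eps\lambda^2/\omega$. So
\eqref{back} and \eqref{M} imply
\begin{align}
\eps\|v_j-y\|&\lesssim\|n_j\|+(\lambda\omega)^{-1}\|u_j\|,\label{equiv}\\
\|v_j\|&\le\|y\|+\sqrt k\,\|\nabla n_j\|+\|u_j\|,\nonumber\\
\lambda\|v_j\|+\frac1\eps\|z_j\|
&\lesssim\frac1\eps\|y\|+\frac{\lambda^2}\omega L+\lambda\|u_j\|.\nonumber
\end{align}
These three lines control the $L^\infty_T$, $L^2_T$ and $L^1_T$ terms of $H$,
respectively. Using \eqref{b1} and \eqref{b2}, and \eqref{interp} for the terms in
$u$, we find
\[
H\lesssim K+\sum_j\lambda^s\omega A.
\]
By \eqref{equiv}, $\sum_j\lambda^s\omega L(0)\lesssim X_0$. The function $f$ has
spectrum in $\mathcal C_j$, so $\|\nabla f\|\lesssim\lambda\|f\|$. The definition
of $G$, together with \eqref{M} and \eqref{equiv}, then yields
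\begin{align*}
\omega F&\lesssim\omega\big(\|(f,g)\|+\|\nabla v\|_{L^\infty}\|(n_j,\eps v_j)\|\big)
+\big(\lambda^{-1}\|\nabla v\|_{L^\infty}+\|v\|_{L^\infty}\big)\|u_j\|\\
&\quad+\lambda\|u_j\|+\lambda^{-1}\|\partial_tu_j\|.
\end{align*}
By \eqref{comm} with $\sigma=s$ and $\sigma=s+1$,
\[
\sum_j\lambda^s\omega F\lesssim
|v|_{s+1}\big(|(n,\eps v)|_s+\eps|(n,\eps v)|_{s+1}+|u|_{s-1}\big)
+|v|_s|u|_s+|u|_{s+1}+|\partial_tu|_{s-1}.
\]
The integral of the right-hand side over $[0,T]$ is at most $C(X^2+K)$.
\end{proof}

\subsection{Step 2: Lower-order estimates of
\texorpdfstring{$(n,u,\cP z)$}{(n,u,Pz)}}

\begin{lemma}\label{lem:low}
If $X\le1$, then $K\lesssim X_0+\eps X+X^2$.
\end{lemma}

\begin{proof}
Since $\dv z=\dv v+\Delta n$ and $\cP z=\cP v-u$, the system \eqref{sysN} gives
\begin{equation}\label{three}
\left\{
\begin{aligned}
&\partial_tn-\Delta n=-\dv z-\Pi(v\cdot\nabla n),\\
&\partial_tu-\mu\Delta u=\Pi\cP(e^nz-u\cdot\nabla u),\\
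&(\partial_t+\eps^{-2})(\eps\cP z)=-\eps\partial_tu-\eps\Pi\cP(v\cdot\nabla v).
\end{aligned}
\right.
\end{equation}
The three initial values are $\mathcal O(X_0)$ in $B^{s-1}$. In $L^1_TB^{s-1}$, the
convection terms are $\mathcal O(X^2)$ by \eqref{prod} and \eqref{interp}, while
$\dv z$ and $\eps\partial_tu$ are $\mathcal O(\eps X)$ by the definition of $X$.
Finally, $|(e^n-1)z|_\sigma\lesssim|n|_\sigma|z|_s$ for $\sigma=s-1,s$, so that
\begin{equation}\label{force}
\|\cP(e^nz)\|_{L^1_TB^{s-1}}+\|e^nz\|_{L^1_TB^s}\lesssim\eps X.
\end{equation}
Now apply \eqref{heat} to the first two equations and Duhamel's formula to the third.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
As long as $X\le1$, the two lemmas give $X\lesssim X_0+\eps X+X^2$. For $\eps^*$
small, this becomes $X\le C_1(X_0+X^2)$, and we may assume $X(0)\le C_1X_0$. Since
$X$ is continuous in $T$, it stays below $2C_1X_0$ if $c_0$ is small. In
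particular the solution is bounded in $\Pi L^2$, hence global.
\end{proof}

\subsection{Step 3: Existence and uniqueness}

\begin{lemma}\label{lem:exist}
If $X_0\le c_0$ and $\eps\le\eps^*$, then \eqref{sys} has a global solution with
$X(T)\lesssim X_0$ for all $T$. It is unique in the class of Theorem \ref{thm}.
\end{lemma}

\begin{proof}
Both parts are routine. Here $\eps$ and $T<\infty$ are fixed.

\textbf{Part I. Existence.}
For the solution of \eqref{sysN}, the function $\tilde v=v-e^{-t/\eps^2}\Pi v_0$
satisfies
\begin{equation}\label{tilde}
\eps^2\partial_t\tilde v+\tilde v=u-\nabla n-\eps^2\Pi(v\cdot\nabla v),\qquad
\tilde v(0)=0.
\end{equation}
The right-hand side is bounded in $L^\infty_TB^{s-1}$. Hence $(n,\tilde v,u)$ is
bounded in $\X_T$ uniformly in $N$. It is then bounded in
$L^\infty_TL^d\cap L^2_TH^1_{\rm loc}$, with time derivative bounded in
$L^1_TL^2_{\rm loc}$. Such a sequence is relatively compact in
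$L^2_TL^2_{\rm loc}$ by the Aubin-Lions-Simon lemma \cite[Corollary 4]{Si}. We
extract a subsequence $N\to\infty$ that converges in this space for every $T$, and
in $L^2_{\rm loc}$ for almost every $t$. Note also that $\Pi v_0\to v_0$ in
$B^s\cap B^{s+1}$. For almost every $t$ the dyadic blocks converge pointwise, so
Fatou's lemma preserves the bounds on all terms of $X$ without a time derivative.

Each of $v\cdot\nabla n$, $v\cdot\nabla v$, $u\cdot\nabla u$ and $(e^n-1)z$ is the
product of a strongly and a weakly convergent factor in $L^2_TL^2_{\rm loc}$, and is
bounded in $L^1_TL^d$. We may thus pass to the limit in \eqref{sysN} against
$\theta(t)\phi(x)$, where $\theta\in C_c^\infty([0,\infty))$ and
$\hat\phi\in C_c^\infty(\R^d\setminus\{0\})$. Indeed, $\cP\phi$ is a Schwartz
function and $\Pi\phi=\phi$ for large $N$. The limit therefore satisfies every
dyadic block of \eqref{sys}, and hence \eqref{sys}, with data $(n_0,v_0,u_0)$. The
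bound on $\partial_t(n,u)$ is read from \eqref{three} with $\Pi=\Id$, as in Step 2.
Each block is continuous in time, so the first term of $H$ also shows that
$(n,v)\in C(\R_+;B^s\cap B^{s+1})$.

\textbf{Part II. Uniqueness.}
Let $(n,v,u)$ and $(n',v',u')$ be two solutions in the stated class with the same
data, and denote their differences by bars. By \eqref{comp}, $n$ and $n'$ lie in
$L^\infty_T(B^{s-1}\cap B^s)\cap L^1_TB^{s+1}$. By \eqref{tilde} with $\Pi=\Id$,
$\bar v\in L^\infty_TB^{s-1}$. So $Y=|(\bar n,\bar v,\bar u)|_{s-1}$ is bounded on
$[0,T]$. We have
\begin{align*}
&\partial_t\bar n+v\cdot\nabla\bar n+\dv\bar v=-\bar v\cdot\nabla n',\\
&\eps^2(\partial_t\bar v+v\cdot\nabla\bar v)+\nabla\bar n
 =\bar u-\bar v-\eps^2\bar v\cdot\nabla v',\\
&\partial_t\bar u+\cP(u\cdot\nabla\bar u)-\mu\Delta\bar u
 =\cP\big(e^n(\bar v-\bar u)+e^{n'}(e^{\bar n}-1)(v'-u')-\bar u\cdot\nabla u'\big).
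\end{align*}
Apply $\dot\Delta_j$ and test with $(\bar n_j,\bar v_j,\bar u_j)$. The contributions
of $\dv\bar v$ and $\nabla\bar n$ cancel. Then \eqref{ode} and
\eqref{prod}--\eqref{comp} with $\sigma=s-1$ give
\[
Y(t)\le C'\int_0^t\big(1+|(v,u,n',v',u')|_{s+1}\big)Y\,d\tau,
\]
where $C'$ depends on $\eps$ and on the two solutions. By Gr\"onwall's lemma, $Y=0$.
\end{proof}

\subsection{Step 4: Error estimates}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\eta=E_0+\delta E_0$, $a=\rho-1$ and $a^*=\rho^*-1$. Since
$2^{J_\eps}\sim\eps^{-1}$,
\begin{align*}
|f|_s+\eps|f|_{s+1}&\sim|f|^\ell_s+\eps|f|^h_{s+1},&
|\cP w_0|^h_{s-1}&\lesssim\eps^2|w_0|^h_{s+1},\\
|a_0-a_0^*|^h_{s-1}&\lesssim\eps^2|a_0|^h_{s+1}+\eps|a_0^*|_s,&
|a_0|^\ell_s&\lesssim|a_0^*|_s+\eps^{-1}|a_0-a_0^*|^\ell_{s-1}.
\end{align*}
For small $\eta$ it follows that $\|a_0\|_{L^\infty}\le\frac12$ and, using
\eqref{comp}, that
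\begin{equation}\label{data}
X_0\lesssim\eta,\qquad|(a_0-a_0^*,u_0-u_0^*)|_{s-1}\lesssim\eps\eta.
\end{equation}
Lemma \ref{lem:exist} provides the unique global solution, with $X(T)\lesssim\eta$.
By \eqref{prod}, \eqref{comp} and $\partial_ta=e^n\partial_tn$, we also have
$\|a\|_{\X_T}+\|a\|_{L^\infty_TB^s}\lesssim\eta$.

Since $\rho v=\rho u-\nabla\rho+\rho z$, the errors $\delta a=a-a^*$ and
$\delta u=u-u^*$ solve
\[
\left\{
\begin{aligned}
&\partial_t\delta a-\Delta\delta a
 =-\dv(e^nz)-u\cdot\nabla\delta a-\delta u\cdot\nabla a^*,\\
&\partial_t\delta u-\mu\Delta\delta u
 =\cP(e^nz)-\cP(u\cdot\nabla\delta u+\delta u\cdot\nabla u^*).
\end{aligned}
\right.
\]
The heat estimate \eqref{heat}, with \eqref{data}, \eqref{force}, \eqref{prod},
\eqref{interp} and \eqref{limitbound}, gives
\[
\|(\delta a,\delta u)\|_{\X_T}\lesssim\eps\eta+\eta\|(\delta a,\delta u)\|_{\X_T}.
\]
For small $\eta$ we conclude that $\|(\delta a,\delta u)\|_{\X_T}\lesssim\eps\eta$.
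Next,
\[
v-W^*=\delta u+\Big(z-\frac{\nabla\delta a}{\rho}
+\frac{\delta a\,\nabla a^*}{\rho\rho^*}\Big).
\]
The first term is $\mathcal O(\eps\eta)$ in $L^1_TB^{s+1}$. By \eqref{prod} and
\eqref{comp}, the norm of the bracket in $L^1_TB^s$ is at most a constant times
\[
\|z\|_{L^1_TB^s}+\|\delta a\|_{L^1_TB^{s+1}}
+\|\delta a\|_{L^2_TB^s}\|\nabla a^*\|_{L^2_TB^s}\lesssim\eps\eta.
\]
This proves \eqref{rate}.

For \eqref{uniform}, recall that $w=\eps v$, $\cP w=\eps\cP z+\eps u$,
$\mathcal Z=\eps(\Id-\cP)z$ and $\mathcal R=\eps\cP z$. The bounds on $X$ and $a$
thus cover every term of $E^\eps+D^\eps$ but one, and that one satisfies
\[
\|a\|^\ell_{L^1_TB^{s+2}}\lesssim\|\nabla a^*\|_{L^1_TB^{s+1}}
+\eps^{-1}\|\delta a\|_{L^1_TB^{s+1}}\lesssim\eta.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:limit}}\label{appA}

Give the pairs $(a,u)$ with $\dv u=0$ the norm $\|(a,\nabla a,u)\|_{\X_\infty}$.
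Map such a pair to the solution of the two heat equations with diffusivities
$1,\mu$, data $(\rho_0^*-1,u_0^*)$ and forces $-u\cdot\nabla a$,
$-\cP(u\cdot\nabla u)$. By \eqref{prod},
\[
\|u\cdot\nabla f\|_{L^1B^{s-1}}\lesssim\|u\|_{L^2B^s}\|f\|_{L^2B^s},\qquad
\|\nabla(u\cdot\nabla a)\|_{L^1B^{s-1}}\lesssim\|u\|_{L^2B^s}\|\nabla a\|_{L^2B^s}.
\]
In view of \eqref{interp} and \eqref{heat}, the map is a contraction of a ball of
radius $CE_0$ when $E_0$ is small. This gives existence and \eqref{limitbound}. For
uniqueness, split the time axis into finitely many intervals on which two given
solutions are small in $L^2B^s$. The first inequality and \eqref{heat} show that
their difference vanishes on each interval in turn. \qed

\section{The index in Remark \ref{rem:misprint}}\label{appB}

This appendix is not used in the proof of Theorem \ref{thm}. Fix a divergence-free
Schwartz field $\phi$ with $\dot\Delta_0\phi\ne0$. For large $j$, take
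\[
\eps=2^{-j},\qquad\rho_0=\rho_0^*=1,\qquad u_0=u_0^*=0,\qquad
w_0=\eps^3\phi(\cdot/\eps).
\]
Then $u^*=0$, $E_0=0$ and $X\lesssim\delta E_0\lesssim\eps^3$. The seminorm
$[f]=2^{js}\|f_j\|$ satisfies $[v_0]\sim\eps^2$ and
$[f]\le\min(\eps|f|_{s+1},\eps^{-1}|f|_{s-1})$. In particular, if $Q$ is any of
$u\cdot\nabla u$, $v\cdot\nabla v$, $(e^n-1)z$, then
$\int_0^\infty[Q]\lesssim\eps^{-1}X^2\lesssim\eps^5$.

Suppose that $\|\partial_tu\|_{L^1B^{s+1}}\lesssim\eps\,\delta E_0$. Then
$[u(t)]\lesssim\eps^5$ for all $t$. Integrating
\[
\cP v=\partial_tu-\mu\Delta u+u+\cP\big(u\cdot\nabla u-(e^n-1)z\big)
\]
over $[0,\eps^2]$ gives $[\int_0^{\eps^2}\cP v\,dt]\lesssim\eps^5$. On the other
hand, applying $\cP$ to \eqref{tilde} with $\Pi=\Id$ gives
$[\cP v(t)-e^{-t/\eps^2}v_0]\lesssim\eps^5$, whence
$[\int_0^{\eps^2}\cP v\,dt]\gtrsim\eps^4$. The two bounds are incompatible for
large $j$.

\begin{thebibliography}{99}

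\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin.
\emph{Fourier Analysis and Nonlinear Partial Differential Equations}.
Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BZ} K. Beauchard and E. Zuazua. Large time asymptotics for partially
dissipative hyperbolic systems. \emph{Arch. Ration. Mech. Anal.} 199 (2011),
177--227.

\bibitem{CCK} J. A. Carrillo, Y.-P. Choi and T. K. Karper. On the analysis of a
coupled kinetic-fluid model with local alignment forces. \emph{Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 273--307.

\bibitem{CJ} Y.-P. Choi and J. Jung. Quantitative light-particle limit for the
Vlasov-Fokker-Planck-Navier-Stokes system. arXiv:2601.19110.

\bibitem{CG} J.-F. Coulombel and T. Goudon. The strong relaxation limit of the
multidimensional isothermal Euler equations. \emph{Trans. Amer. Math. Soc.} 359
(2007), 637--648.

\bibitem{CD1} T. Crin-Barat and R. Danchin. Partially dissipative hyperbolic
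systems in the critical regularity setting: the multi-dimensional case.
\emph{J. Math. Pures Appl.} 165 (2022), 1--41.

\bibitem{CD2} T. Crin-Barat and R. Danchin. Global existence for partially
dissipative hyperbolic systems in the $L^p$ framework, and relaxation limit.
\emph{Math. Ann.} 386 (2023), 2159--2206.

\bibitem{CPS} T. Crin-Barat, Y.-J. Peng and L.-Y. Shou. Global convergence rates in
the relaxation limits for the compressible Euler and Euler-Maxwell systems in
Sobolev spaces. arXiv:2506.04103.

\bibitem{Da} R. Danchin. Partially dissipative systems in the critical regularity
setting, and strong relaxation limit. arXiv:2209.12734.

\bibitem{FQW} Z. Fang, K. Qi and H. Wen. The small Deborah number limit for the
fluid-particle flows: incompressible case. arXiv:2610.39204.

\bibitem{FST} M. Fei, L.-Y. Shou and H. Tang. Relaxation limit and asymptotic
stability for the Euler-Navier-Stokes equations. arXiv:2512.09650.

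\bibitem{GJV} T. Goudon, P.-E. Jabin and A. Vasseur. Hydrodynamic limit for the
Vlasov-Navier-Stokes equations. I. Light particles regime. \emph{Indiana Univ.
Math. J.} 53 (2004), 1495--1515.

\bibitem{Ha} B. Haspot. Existence of global strong solutions in critical spaces for
barotropic viscous fluids. \emph{Arch. Ration. Mech. Anal.} 202 (2011), 427--460.

\bibitem{JR} S. Junca and M. Rascle. Strong relaxation of the isothermal Euler
system to the heat equation. \emph{Z. Angew. Math. Phys.} 53 (2002), 239--264.

\bibitem{LW} J. Li and H. Wen. Global hydrodynamic limit of the incompressible
Navier-Stokes/Vlasov-Fokker-Planck system with large data. arXiv:2610.25696.

\bibitem{SK} Y. Shizuta and S. Kawashima. Systems of equations of
hyperbolic-parabolic type with applications to the discrete Boltzmann equation.
\emph{Hokkaido Math. J.} 14 (1985), 249--275.

\bibitem{Si} J. Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura
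Appl.} 146 (1987), 65--96.

\end{thebibliography}

\end{document}
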